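\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\pof}{\noindent{\em Proof: }}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ud}{\dot U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\dia}{\diamond}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dual canonical bases and invariant subalgebras]
{Dual canonical bases and invariant subalgebras of the quantum
general linear supergroup in all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n\ge1$ we construct two dual canonical bases of
$\OO_q(GL_{m|n})$, both stable under the quantum Berezinian. Explicit
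families of invariant subalgebras are spanned by parts of them, and
every Kac module acquires a canonical basis. We then determine the
sets $\Gamma$ of Chevalley generators for which some basis is adapted
to the invariants of every subset of $\Gamma$. They are the sets
meeting at most two of $\{E_m\}$, $\{F_m\}$, $\{E_{m-1},F_{m-1}\}$,
$\{E_{m+1},F_{m+1}\}$. We also obtain a basis of the negative half of
$U_q(\gl_{m|n})$ which is compatible with all Kac modules and contains
the canonical bases for $\gl_{m|1}$ and $\gl_{1|n}$.
\end{abstract}
\maketitle

\section{Introduction}

The canonical bases of Lusztig \cite{Lu90,Lu} and Kashiwara
\cite{K91,K93} owe much of their usefulness to the fact that many
natural subspaces are spanned by parts of them. For example, the dual
canonical basis of the quantized function algebra of a reductive group
contains a basis of the invariants of any set of Chevalley generators.
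For the superalgebra $U_q(\gl_{m|n})$, crystal bases are available for
all $m$ and $n$. They were constructed for polynomial modules by
Benkart, Kang and Kashiwara \cite{BKK}, for Kac modules by Kwon
\cite{Kw}, and for the negative half $U^-$ by Jang, Kwon and Uruno
\cite{JKU}.

Global bases are less well understood. H.~Zhang and R.~B.~Zhang
\cite{ZZ} constructed dual canonical bases of $\OO_q(GL_{m|n})$ which
are stable under the quantum Berezinian. For $n=1$ they showed that
the invariants of any set of Chevalley generators not containing $F_m$
are spanned by a part of one of these bases, and they deduced bases
for Kac modules \cite[Theorems 5.8 and 5.9]{ZZ}. Tensor modules and
quantum supermatrices were treated in \cite{HZ}. Bar invariant bases
of $U^-$ were found by Clark, Hill and Wang \cite{CHW} and by Du and
Gu \cite{DG}. For $n=1$ these are compatible with polynomial modules
\cite{DG} and with Kac modules \cite{Cl}. When $m,n\ge2$, the
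difficulty is that the two factors of the even subalgebra have the
opposite parameters $q$ and $q^{-1}$. Clark \cite[Example 2.7]{Cl}
left open the problem of gluing the canonical bases for $\gl_{m|1}$
and $\gl_{1|n}$ into one for $\gl_{m|n}$.

In this paper we remove the restriction $n=1$ and determine how far
the theorem on invariants extends. In Theorem \ref{basis} we construct
two bar invariant, Berezinian stable bases $\bB^*$ and $\bC^*$ of
$\OO_q(GL_{m|n})$. The first treats the two even factors
symmetrically, the second is defined over $\Z[q,q^{-1}]$, and they
agree for $n=1$. Theorem \ref{invariant} gives families of two-sided
invariant subalgebras spanned by parts of them. For $n=1$ these
families include all sets of generators not containing $F_m$. It
follows that every Kac module, for all $m$ and $n$, has a canonical
basis. These bases come from a single basis of $U^-$, which solves
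Clark's gluing problem (Theorem \ref{kac}).

One would like a basis adapted to all invariant subalgebras at once.
Theorem \ref{class} says exactly when this is possible. For a set
$\Gamma$ of Chevalley generators, there is a basis adapted to the
invariants of every subset of $\Gamma$ if and only if $\Gamma$ meets
at most two of the four sets
\begin{equation}\label{four}
\{E_m\},\qquad \{F_m\},\qquad \{E_{m-1},F_{m-1}\},\qquad
\{E_{m+1},F_{m+1}\}.
\end{equation}
The basis can then be taken bar invariant and Berezinian stable. Thus
the exclusion of $F_m$ in \cite{ZZ} is necessary when $m\ge2$, and the
statement of \cite[Theorem 5.8]{ZZ} fails for \emph{every} basis when
$m,n\ge2$. Theorem \ref{sharp} shows that, for sets of raising
operators, no basis adapted to the even invariants does better than
$\bB^*$.

We use two ideas from earlier work. One is the description of a Kac
module as a quantum exterior algebra tensored with a module over the
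even subalgebra, on which \cite{Kw} and \cite{JKU} are based. The
other is Lusztig's theory of based modules \cite[Chapter 27]{Lu}. To
construct $\bB^*$ we first decompose the exterior algebra by skew Howe
duality. In each summand the two even factors separate, so that
Lusztig's construction can be carried out at $q=0$ for one and at
$q=\infty$ for the other.

Section \ref{prelim} fixes the notation, and Section \ref{odd} treats
the exterior algebra and Kac modules. The bases are constructed in
Section \ref{bases} and applied to invariant subalgebras in Section
\ref{inv}. Section \ref{limits} contains the classification.

\section{Quantum general linear supergroup}\label{prelim}

\subsection{The quantized enveloping superalgebra}

Fix $m,n\ge1$. We work over $\mathbb Q(q)$ and put $\ZZ=\Z[q,q^{-1}]$
and $[r]=(q^r-q^{-r})/(q-q^{-1})$. Let
$P=\bigoplus_{a=1}^{m+n}\Z\epsilon_a$. For $1\le k<m+n$ let
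$\alpha_k=\epsilon_k-\epsilon_{k+1}$, and define $h_k\in P^\vee$ by
\[
\langle h_k,\la\rangle=\la_k-\la_{k+1}\quad(k\ne m),\qquad
\langle h_m,\la\rangle=\la_m+\la_{m+1}.
\]
Put $q_k=q$ for $k\le m$ and $q_k=q^{-1}$ for $k>m$.

The superalgebra $U=U_q(\gl_{m|n})$ is generated by a torus $q^h$
($h\in P^\vee$) and by elements $E_k$, $F_k$ of weights
$\pm\alpha_k$, which are odd only for $k=m$. With $t_k=q_k^{h_k}$,
\[
E_kF_l-(-1)^{\delta_{km}\delta_{lm}}F_lE_k
=\delta_{kl}\frac{t_k-t_k^{-1}}{q_k-q_k^{-1}}.
\]
For $X=E$ or $F$, the remaining relations are $X_m^2=0$,
$X_kX_l=X_lX_k$ for $|k-l|>1$, the usual cubic Serre relation between
$X_k$ and $X_{k\pm1}$ for $k\ne m$, and, if $m,n\ge2$,
\[
X_mX_-X_mX_++X_mX_+X_mX_-+X_-X_mX_+X_m+X_+X_mX_-X_m=[2]X_mX_-X_+X_m,
\]
where $X_\pm=X_{m\pm1}$. The $q^h$ are group-like, and
\[
\Delta(E_k)=E_k\otimes t_k^{-1}+1\otimes E_k,\qquad
\Delta(F_k)=F_k\otimes1+t_k\otimes F_k.
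\]
These are the conventions of \cite{Kw}. Our $q$ is the $q^{-2}$ of
\cite{ZZ}.

Let $\Sigma$ be the set of Chevalley generators $E_k$, $F_k$. The bar
involution is the ring automorphism which fixes $\Sigma$ and inverts
$q$ and the $q^h$. It commutes with the linear anti-involution
$\sharp$ which fixes the $q^h$ and exchanges $E_k$ with $F_k$. The
torus and the even generators generate $U_0=U_A\otimes U_D$, where
$U_A=U_q(\gl_m)$ and $U_D=U_{q^{-1}}(\gl_n)$. A dot denotes Lusztig's
modified form, with idempotents $1_\la$. A subscript $\ZZ$ denotes the
integral form generated by divided powers.

Unless stated otherwise, modules are finite dimensional with weights
in $P$, and are graded by the parity of $\la_{m+1}+\dots+\la_{m+n}$. A
weight $\la$ is \emph{dominant} if $\langle h_k,\la\rangle\ge0$ for
all $k\neq m$. We write $\boxtimes$ for outer tensor products.

\subsection{The function algebra}

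Let $\OO\subset\Ud^*$ be the span of the matrix coefficients of all
$U$-modules. By Proposition \ref{same} below, this is the algebra
$\OO_q(GL_{m|n})$ of \cite{ZZ}. Put
$\OO_\ZZ=\{\varphi\in\OO\mid\varphi(\Ud_\ZZ)\subset\ZZ\}$. A
\emph{biweight vector} is a functional supported on a single space
$1_\la\Ud1_\mu$. Left and right translations are the commuting actions
\[
(L_x\varphi)(u)=\varphi(x^\sharp u),\qquad
(R_x\varphi)(u)=\varphi(ux).
\]
For $S,T\subset\Sigma$ let
\[
{}^{L_S}\OO=\bigcap_{X\in S}\ker L_X,\qquad
\OO^{R_T}=\bigcap_{X\in T}\ker R_X,\qquad
{}^{L_S}\OO^{R_T}={}^{L_S}\OO\cap\OO^{R_T}.
\]
These are the invariant subalgebras of \cite[Section 5]{ZZ}, with the
names $E$ and $F$ exchanged in the right action. There $S$ and $T$ may
also contain elements of the torus. This only adds a condition on
weights, which is harmless for bases of biweight vectors. We say that
a basis is \emph{adapted} to a subspace if the subspace is spanned by
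a part of it. This property is preserved by sums and intersections of
subspaces.

The quantum Berezinian $Ber_q$ is the matrix coefficient of the one
dimensional module of weight $\delta=(1^m\,|\,(-1)^n)$. Since
$\langle h_k,\delta\rangle=0$ for all $k$, there is an automorphism
$\theta$ of $\Ud$ which commutes with multiplication by the Chevalley
generators and sends $1_\la$ to $1_{\la-\delta}$. The coproduct
formulae give $Ber_q\,\varphi=\varphi\circ\theta$.

Finally, put $\varphi^\dagger(u)=\overline{\varphi(\bar u)}$. The bar
anti-automorphism of \cite[Lemma 2.6]{ZZ} differs from $\dagger$, on
each biweight space, by an even power of the parameter used there, and
this power is unchanged by $Ber_q$. So a $\dagger$-invariant basis of
biweight vectors becomes bar invariant in the sense of \cite{ZZ} after
a rescaling which respects $Ber_q$.

\section{The exterior algebra and Kac modules}\label{odd}

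Let $U_0$ act on $U$ by the adjoint action
$x\cdot\xi=\sum x_{(1)}\xi S(x_{(2)})$, so that
\begin{equation}\label{smash}
x\xi=\sum(x_{(1)}\cdot\xi)\,x_{(2)}.
\end{equation}
Consider the boxes $(i,j)$ of a rectangle with $m$ rows and $n$
columns, ordered column by column and from top to bottom. For
$p=(i,j)$ put
\[
x_p=F_{m+j-1}\cdots F_{m+1}\,F_{m-i+1}\cdots F_{m-1},\qquad
w_p=x_pF_m,\qquad f_p=x_p\cdot F_m.
\]
Thus $f_{11}=F_m$, and $f_{ij}$ has weight
$\epsilon_{m+j}-\epsilon_{m+1-i}$. The $f_p$ span a minuscule
$U_0$-module, in which $F_{m-i}\cdot f_{ij}=f_{i+1,j}$ and
$F_{m+j}\cdot f_{ij}=f_{i,j+1}$. They generate a $U_0$-module algebra
$\La$. For a set $\sigma$ of boxes, let $f_\sigma$ be the product of
the $f_p$, $p\in\sigma$, in increasing order. We need the following
facts from \cite[\S2.4]{Kw}.

\begin{Prop}\label{pbw}
\begin{enumerate}
\item We have $f_p^2=0$. For $p<p'$,
$f_{p'}f_p=-q^ef_pf_{p'}+cf_rf_{r'}$ with $e\in\{0,\pm1\}$ and
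$c\in\ZZ$. Here $e=0$ unless $p$ and $p'$ share a row or a column. The
last term occurs only if $p$ is strictly above and to the left of
$p'$, and then $r<r'$ are the other two corners of the rectangle they
span.
\item The $f_\sigma$ form a basis of $\La$, and multiplication
$\La\otimes U_0^-\to U^-$ is bijective.
\end{enumerate}
\end{Prop}

By the triangular decomposition, multiplication gives a bijection
\begin{equation}\label{tri}
\La\otimes\Ud_0\otimes\La^\sharp\longrightarrow\Ud.
\end{equation}
Applying \eqref{smash} to $x_pF_m$ gives
\begin{equation}\label{word}
w_p-f_p\in\sum_r f_rU^-_{0,\ZZ},
\end{equation}
where $r$ runs over the boxes other than $p$ lying weakly above and
weakly to the left of $p$.

\begin{Lem}\label{move}
The element $F_{m-i}\cdot f_\sigma$ is the sum, with coefficients of
the form $\pm q^e$, of the $f_{\sigma'}$ such that $\sigma'$ arises by
moving one box of $\sigma$ from row $i$ to a vacant place directly
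below it. Likewise $F_{m+j}$ moves one box from column $j$ to column
$j+1$, and $E_{m-i}$, $E_{m+j}$ make the reverse moves.
\end{Lem}

\pof For rows, use the coproduct, the relation $f_p^2=0$, and the fact
that $(i,j)$ and $(i+1,j)$ are adjacent in our order. By Proposition
\ref{pbw}(1), ordering the factors row by row changes $f_\sigma$ only
by a sign. So the same argument applies to columns. \qed

\medskip

Let $\La^{(j)}$ be the span of the $f_\sigma$ with $\sigma$ in column
$j$. It is a direct sum of minuscule $U_A$-modules. The moves in Lemma
\ref{move} have coefficient $1$ on it, so the $f_\sigma$ are its
canonical basis. Multiplication is an isomorphism of $U_A$-modules
$\La^{(1)}\otimes\dots\otimes\La^{(n)}\to\La$.

\begin{Lem}\label{howe}
We have $\La=\bigoplus_\kappa V_A(\kappa)\boxtimes V_D(\kappa)$, where
$\kappa$ runs over the Young diagrams in the rectangle and the summand
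indexed by $\kappa$ is simple with highest weight vector $f_\kappa$.
Moreover $f_\kappa=\prod_{p\in\kappa}w_p$, taken in increasing order.
In particular $f_\kappa$ is bar invariant.
\end{Lem}

\pof By Lemma \ref{move}, $f_\kappa$ is a highest weight vector. The
simple modules generated by the $f_\kappa$ are pairwise
non-isomorphic, and they exhaust $\La$ by the dual Cauchy identity
$\prod(1+x_iy_j)=\sum s_\kappa(x)s_{\kappa^t}(y)$.

If $\rho$ is a Young diagram and $r=(i,j)\in\rho$, then $f_\rho f_r=0$.
Indeed, a set of boxes having the weight of this product would have
$\rho_1+\dots+\rho_i+1$ boxes in its first $i$ rows. But its column
sums allow at most $\sum_l\min(i,\rho^t_l)=\rho_1+\dots+\rho_i$ boxes
there. Now let $p$ be the last box of $\kappa$ and
$\rho=\kappa\setminus\{p\}$. Then \eqref{word} gives
$f_\rho w_p=f_\rho f_p=f_\kappa$, and induction finishes the proof.
\qed

\medskip

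Write $\sigma'\prec\sigma$ if $\sigma'\neq\sigma$ and the least box of
their symmetric difference belongs to $\sigma'$. This is a total
order. Let $\La_\ZZ$ be the $\ZZ$-span of the $f_\sigma$.

\begin{Lem}\label{bar}
We have $U^-_\ZZ=\La_\ZZ U^-_{0,\ZZ}$ and
$\overline{f_\sigma}\in f_\sigma+
\sum_{\sigma'\prec\sigma}f_{\sigma'}U^-_{0,\ZZ}$.
\end{Lem}

\pof Let $N_{\le p}$ and $N_{<p}$ be the $\ZZ$-spans of the $f_\sigma$
whose least box is $\le p$ and $<p$, respectively. We claim that
$f_pf_\sigma\in N_{\le p}$, and use induction first on $|\sigma|$ and
then on $p$. The claim is clear unless the least box $r$ of $\sigma$
satisfies $r<p$. In that case $f_pf_r$ is a $\ZZ$-combination of
products $f_{r'}f_{r''}$ with $r'<p$, and two uses of the induction
hypothesis give $f_pf_\sigma\in N_{<p}$.

Hence $\La_\ZZ$ is a ring with right ideals $N_{<p}$. The divided
powers of the even $F_k$ preserve the $\ZZ$-span of the $f_p$ and have
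integral coproducts, so they preserve $\La_\ZZ$. By \eqref{smash},
$\La_\ZZ U^-_{0,\ZZ}$ is a ring, and the first assertion follows.

Since $w_p$ is bar invariant, \eqref{word} and induction on $p$ give
$\overline{f_p}-f_p\in\sum_{r<p}f_rU^-_{0,\ZZ}$. Let $p$ be the least
box of $\sigma$, and put $\tau=\sigma\setminus\{p\}$. Then
$\overline{f_\sigma}\equiv f_p\overline{f_\tau}$ modulo the right
ideal $N_{<p}U^-_{0,\ZZ}$, which involves only sets
$\sigma'\prec\sigma$. If $\tau'\prec\tau$, then $f_pf_{\tau'}$ lies in
$N_{<p}$, or is zero, or equals $f_{\tau'\cup\{p\}}$ with
$\tau'\cup\{p\}\prec\sigma$. The lemma follows by induction on
$|\sigma|$. \qed

\medskip

For dominant $\la$, let $V(\la)$ be the simple $U_0$-module of highest
weight $\la$, and let $E_m$ act on it by zero. The induced $U$-module
is the Kac module $K(\la)$, with highest weight vector $v_\la$. As a
$U_0$-module it is $\La\otimes V(\la)$, and $F_m$ acts by left
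multiplication on $\La$. Every module generated by a vector of weight
$\la$ killed by all $E_k$ is a quotient of $K(\la)$. If $\la$ is
typical, then $K(\la)$ is simple (see \cite{Zh93} or
\cite[\S2.6]{Kw}). This is the case when the $\langle h_k,\la\rangle$
with $k\ne m$ are fixed and $\langle h_m,\la\rangle$ is large.

The next two statements are of a familiar kind. We include proofs in
our setting.

\begin{Lem}\label{inj}
A simple Kac module $K=K(\la)$ is projective and injective.
\end{Lem}

\pof Let $f$ be the product of all the $f_p$. It spans a one
dimensional $U_0$-module, so it commutes with the even Chevalley
generators. The $U_0$-submodule $V'=fV(\la)$ is killed by $F_m$, so
$K=\La^\sharp V'$ by simplicity. Comparing degrees gives
$f^\sharp V'=V(\la)$. Thus $v_\la=f^\sharp w'$ for a $U_0$-highest
weight vector $w'$.

Given a surjection $M\to K$, lift $w'$ to a $U_0$-highest weight
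vector $w$. Since $E_mf^\sharp=0$, the vector $f^\sharp w$ is killed
by all $E_k$. It has weight $\la$ and maps to $v_\la$, so it defines a
splitting. Hence $K$ is projective. The duality defined by $\sharp$
preserves characters and so fixes $K$. Therefore $K$ is also
injective. \qed

\begin{Prop}\label{same}
The algebra $\OO$ is generated by the matrix coefficients of the
natural module and its dual. By \cite[Theorem 3.5]{ZZ}, it is
therefore $\OO_q(GL_{m|n})$.
\end{Prop}

\pof Let $\mathcal C$ be the class of modules whose coefficients lie
in the Hopf subalgebra so generated. It is closed under direct sums,
tensor products, duals and subquotients. The generator $E_m$ kills the
even part of the natural module and the odd part of its dual, and
hence kills all their tensor products. So $\mathcal C$ contains the
simple module of highest weight $\la$ whenever $\la$ is dominant and
$\la_m\ge0\ge\la_{m+1}$. This includes $\la=\delta$. Twisting by
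powers of $Ber_q^{-1}$, we see that $\mathcal C$ contains all simple
modules.

Let $K$ be a simple Kac module. For any simple $L$, the module
$L\otimes K^*\otimes K$ is projective, lies in $\mathcal C$, and maps
onto $L$. Every module is a quotient of a direct sum of such modules,
and so lies in $\mathcal C$. \qed

\section{Construction of bases}\label{bases}

\subsection{Based modules}

Let $\upsilon\in\{q,q^{-1}\}$. We use \cite[24.2.1]{Lu} in the
following form.

\begin{Lem}\label{KL}
Let $(m_x)$ be a basis of a vector space, indexed by a poset whose
chains have bounded length. Let $\Psi$ be an antilinear involution
with $\Psi(m_x)\in m_x+\sum_{y<x}\ZZ m_y$. Then there is a unique
$\Psi$-invariant element $c_x\in m_x+\sum_y\upsilon\Z[\upsilon]m_y$,
and only indices $y<x$ occur in the sum. A $\Psi$-stable subspace
spanned by some of the $m_x$ is spanned by the corresponding $c_x$.
\end{Lem}

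The last assertion follows by applying existence inside the subspace
and then using uniqueness.

Let $H$ be a tensor product of algebras $U_\upsilon(\gl_r)$, with the
coproduct of Section \ref{prelim}. We use based $H$-modules in the
sense of \cite[27.1.2]{Lu}. The parameter there is $\upsilon^{-1}$ and
the coproduct is opposite to ours. In our conventions the results we
need are as follows.

\smallskip
\noindent(B1) Simple modules with their canonical bases are based, and
so are direct sums and outer tensor products of based modules. The
basis of a based module $M$ is adapted to $E_kM$ and $F_kM$. (Apply
\cite[27.1.8]{Lu} to the $k$-th copy of $\mathfrak{sl}_2$ and
intersect with weight spaces.)

\smallskip
\noindent(B2) Let $M$ and $N$ be based. The quasi-$R$-matrix $\Theta$
is $1$ plus a sum of terms in $H^+_\nu\otimes H^-_{-\nu}$ with
$\nu>0$. The map $\Psi(y\otimes z)=\Theta(\bar y\otimes\bar z)$ is an
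involution of $M\otimes N$ satisfying $\Psi x=\bar x\Psi$ for
$x\in H$. Lemma \ref{KL} applies to it and gives a basis of
$\Psi$-invariant elements
\[
b\dia b'\in b\otimes b'+
\sum_{\mathrm{wt}\,b_1>\mathrm{wt}\,b,\ b_1'}
\upsilon\Z[\upsilon]\,b_1\otimes b_1'.
\]
With this basis $M\otimes N$ is based \cite[27.3]{Lu}.

\smallskip
\noindent(B3) For $H=U_\upsilon(\gl_r)$, the algebra $\dot H$ has a
bar invariant canonical basis, which is a $\ZZ$-basis of $\dot H_\ZZ$.
It contains $b1_\la$ for all $b$ in the canonical basis of $H^-$, and
it is stable under shifting weights by $(1^r)$
\cite[25.2]{Lu}. It is also stable under $\sharp$, by
\cite[Theorem 4.3.2]{K94} and the invariance under the Chevalley
involution (see \cite{FH}). There is a decreasing sequence of
$\sharp$-stable ideals $I_s$, each spanned by a part of the basis,
with the following properties \cite[29.2]{Lu}. The quotients
$\dot H/I_s$ are finite dimensional and semisimple,
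$\bigcap_sI_s=0$, and every module is killed by some $I_s$.

\smallskip
Each $(\dot H/I_s)1_\la$ is a based quotient of the tensor product of
a highest and a lowest weight module, by \cite[25.2.1]{Lu}. Using
$\sharp$, we see that $\dot H/I_s$ is a based $H\otimes H$-module
under $(x\otimes y)u=xuy^\sharp$.

For a based $H\otimes H$-module $M$, the formula in (B2) also defines
$\Psi$ on $M\otimes\dot H$. Its matrix entries lie in $\ZZ$, as one
sees in the quotients $M\otimes\dot H/I_s$. Thus Lemma \ref{KL}
defines elements $b\dia u$ of $M\otimes\dot H$. Those with $u\in I_s$
span $M\otimes I_s$, and the others map onto the basis (B2) of the
quotient.

\subsection{The two bases}

Let $U_0\otimes U_0$ act on $\Ud$ by $(x\otimes y)z=xzy^\sharp$. By
\eqref{smash} and \eqref{tri}, the map
$(\xi\boxtimes\eta)\otimes u\mapsto\xi u\eta^\sharp$ is an isomorphism
of modules $(\La\boxtimes\La)\otimes\Ud_0\to\Ud$. Lemma \ref{howe}
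therefore gives
\begin{equation}\label{split}
\Ud=\bigoplus_{\kappa,\nu}M_A(\kappa,\nu)\boxtimes M_D(\kappa,\nu),
\end{equation}
where
\[
M_A(\kappa,\nu)=\bigl(V_A(\kappa)\boxtimes V_A(\nu)\bigr)\otimes\Ud_A
\]
and $M_D(\kappa,\nu)$ is defined in the same way. We normalize the
canonical bases of $V_A(\kappa)$ and $V_D(\kappa)$ so that the product
of their highest weight vectors is $f_\kappa$.

\begin{Def}
The basis $\bB$ of $\Ud$ consists of the elements
$(b\dia u)\boxtimes(b'\dia u')$ of \eqref{split}. Here $b\dia u$ is
formed in $M_A(\kappa,\nu)$ with $\upsilon=q$, and $b'\dia u'$ is
formed in $M_D(\kappa,\nu)$ with $\upsilon=q^{-1}$.
\end{Def}

For the second basis, let $u$ run over the products of a canonical
basis element of $\Ud_A$ and one of $\Ud_D$. We call the elements
$f_\sigma uf_\tau^\sharp$ \emph{standard}. Since
$\Ud_\ZZ=\sum_\la U_\ZZ^-1_\la U_\ZZ^+$, Lemma \ref{bar} shows that
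they form a $\ZZ$-basis of $\Ud_\ZZ$. It also shows that the bar
involution is unitriangular for the order in which
$(\sigma',u',\tau')<(\sigma,u,\tau)$ means $\sigma'\preceq\sigma$,
$\tau'\preceq\tau$ and $(\sigma',\tau')\ne(\sigma,\tau)$.

\begin{Def}
The basis $\bC$ of $\Ud$ is obtained by applying Lemma \ref{KL}, with
$\upsilon=q$, to the standard basis and the bar involution.
\end{Def}

From now on $I_s$ denotes the ideal of $\Ud_0$ generated by the $s$-th
ideals of $\Ud_A$ and $\Ud_D$. Put
\[
Q_s=\Ud/\La I_s\La^\sharp\cong\La\otimes(\Ud_0/I_s)\otimes\La^\sharp.
\]
This finite dimensional space is a left module over $\La U_0$ and a
right module over $U_0\La^\sharp$.

\begin{Thm}\label{basis}
The bases $\bB$ and $\bC$ consist of bar invariant elements, are
stable under $\sharp$, and are adapted to every $\La I_s\La^\sharp$.
Their dual families $\bB^*$ and $\bC^*$ have the following properties.
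\begin{enumerate}
\item They are bases of $\OO$ consisting of $\dagger$-invariant
biweight vectors.
\item Multiplication by $Ber_q$ permutes each of them freely. Hence
they induce bases of $\OO_q(SL_{m|n})=\OO/(Ber_q-1)$.
\item $\bC^*$ is a $\ZZ$-basis of $\OO_\ZZ$. If $n=1$, then
$\bB^*=\bC^*$.
\end{enumerate}
\end{Thm}

\pof Compare the bar involution of $\Ud$ with the involution
$\Psi\boxtimes\Psi$ of \eqref{split}. Both intertwine $x$ with
$\bar x$ for $x\in U_0\otimes U_0$. Both send
$f_\kappa uf_\nu^\sharp$ to $f_\kappa\bar uf_\nu^\sharp$: the first by
Lemma \ref{howe}, the second because $f_\kappa\boxtimes f_\nu$ is a
highest weight vector. These elements generate $\Ud$ as a module, so
the two involutions coincide. Hence the elements of $\bB$ are bar
invariant. Those of $\bC$ are so by definition.

Both constructions are symmetric under $\sharp$. We have seen that
$\bB$ is adapted to $\La I_s\La^\sharp$. This subspace is thus bar
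stable. It is spanned by standard elements, so $\bC$ is adapted to it
by Lemma \ref{KL}.

Next we show that $\OO=\bigcup_sQ_s^*$. A matrix coefficient vanishes
on $\La I_s\La^\sharp$ for large $s$. Conversely, let
$\varphi\in Q_s^*$. Then $R_{U_0}\varphi\subset Q_s^*$. Since
$U=\La\La^\sharp U_0$, the space $R_U\varphi$ is a finite dimensional
weight module. The formula $\varphi(u)=\sum_\la(R_u\varphi)(1_\la)$
exhibits $\varphi$ as one of its matrix coefficients. Since
$\bigcap_sI_s=0$, (1) follows.

We have $\theta(\xi u\eta^\sharp)=\xi\theta(u)\eta^\sharp$, and
$\theta$ permutes the canonical basis of $\Ud_0$. It commutes with the
bar involution. By uniqueness it permutes $\bB$ and $\bC$, and it does
so freely since it shifts weights. This proves (2).

The first part of (3) holds because $\bC$ is a $\ZZ$-basis of
$\Ud_\ZZ$. If $n=1$, then $U_D$ is a torus and the $f_\sigma$ are the
canonical basis of $\La=\La^{(1)}$. So the elements of $\bB$ satisfy
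the conditions which define $\bC$. \qed

\section{Invariant subalgebras}\label{inv}

\begin{Def}
Let $S\subset\Sigma\setminus\{F_m\}$. We call $S$ \emph{$\bB$-admissible}
if $E_m\notin S$, or $\{E_1,\dots,E_m\}\subset S$, or
$\{E_m,\dots,E_{m+n-1}\}\subset S$. We call $S$ \emph{$\bC$-admissible}
if it contains $E_1,\dots,E_k$ whenever it contains $E_k$ or $F_k$
with $k>m$.
\end{Def}

If $n=1$, every subset of $\Sigma\setminus\{F_m\}$ is admissible in
both senses. The set of all $E_k$ is always admissible in both senses.

\begin{Thm}\label{invariant}
If $S$ and $T$ are $\bB$-admissible, then ${}^{L_S}\OO^{R_T}$ is
spanned by a part of $\bB^*$. If they are $\bC$-admissible, then it is
spanned by a part of $\bC^*$.
\end{Thm}

\pof Since the bases are $\sharp$-stable, it suffices to treat
${}^{L_S}\OO$. Its intersection with $Q_s^*$ is the annihilator of
$W_S=\sum_{X\in S}X^\sharp Q_s$. So we must show that the induced
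basis of $Q_s$ is adapted to $W_S$.

Let $J_j$ be the span of the $f_\sigma$ such that $\sigma$ meets the
first $j$ columns. Let $J'$ be the span of those such that $\sigma$
meets the first row. These are sums of weight spaces. Using the column
order for $J_j$ and the row order for $J'$, we see that they are the
right ideals of $\La$ generated by the $f_p$ with $p$ in the first $j$
columns, respectively in the first row. By the definition of $f_p$,
\begin{equation}\label{between}
F_mQ_s\subset J_jQ_s\subset\sum_{k=1}^{m+j-1}F_kQ_s,\qquad
F_mQ_s\subset J'Q_s\subset\sum_{k=m}^{m+n-1}F_kQ_s.
\end{equation}

\emph{The basis $\bB$.} By \eqref{split}, $Q_s$ is a direct sum of
outer tensor products of two based modules, and an even generator $X$
acts on only one of the two factors. By (B1), $\bB$ is adapted to
$X^\sharp Q_s$. In view of \eqref{between}, it remains to treat
$J_1Q_s$ and $J'Q_s$.

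The part of $J_1$ in $V_A(\kappa)\boxtimes V_D(\kappa)$ is
$V_A(\kappa)\boxtimes V'$, where $V'$ is the sum of the weight spaces
with positive $\epsilon_{m+1}$-coordinate. Adding a positive root of
$\gl_n$ does not decrease this coordinate. By the triangularity in
(B2), the basis of $M_D(\kappa,\nu)$ is adapted to
$(V'\boxtimes V_D(\nu))\otimes\Ud_D$. Hence $\bB$ is adapted to
$J_1Q_s$. The argument for $J'$ is the same, using the weight spaces
of $V_A(\kappa)$ with negative $\epsilon_m$-coordinate.

\emph{The basis $\bC$.} By \eqref{between}, $W_S$ is a sum of
subspaces of the following three kinds:
\begin{itemize}
\item[(i)] $F_mQ_s$;
\item[(ii)] $J_jQ_s+X^\sharp Q_s$, where $X\in\{E_k,F_k\}$ and
$k=m+j-1>m$;
\item[(iii)] $X^\sharp Q_s$, where $X\in\{E_k,F_k\}$ and $k<m$.
\end{itemize}
All of them are bar stable. For (ii), this is because \eqref{word}
gives $J_jQ_s=\sum_pw_pQ_s$, with $p$ in the first $j$ columns.

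The space (i) is spanned by the standard elements with
$(1,1)\in\sigma$. In case (ii), $X^\sharp$ preserves $J_jQ_s$ and
commutes with every $f_\sigma\notin J_j$. So the space is
\[
\bigl(J_j\otimes(\Ud_0/I_s)\otimes\La^\sharp\bigr)+
\bigl(\La\otimes X^\sharp(\Ud_0/I_s)\otimes\La^\sharp\bigr),
\]
which is spanned by standard elements by (B1). Lemma \ref{KL} settles
these two cases.

For (iii), view $Q_s$ as the left $U_A$-module
\[
\La^{(1)}\otimes\bigl(\La^{(2)}\otimes\dots\otimes
(\La^{(n)}\otimes N)\bigr),\qquad N=(\Ud_0/I_s)\otimes\La^\sharp.
\]
All the factors are based, and the product of their bases is the
standard basis $(m_x)$. Repeated use of (B2) gives a basis $(m'_x)$
which is adapted to $X^\sharp Q_s$. If $x=(\sigma,u,\tau)$, then
$m'_x-m_x$ is a $q\Z[q]$-combination of standard elements
$f_{\sigma'}u'f_\tau^\sharp$ such that $\sigma'$ has higher weight
than $\sigma$ in the first column where they differ. This implies
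$\sigma'\prec\sigma$.

So the bar involution is unitriangular in the basis $(m'_x)$ as well.
By uniqueness, Lemma \ref{KL} produces the same basis from $(m'_x)$ as
from $(m_x)$. Its last assertion shows that $\bC$ is adapted to
$X^\sharp Q_s$. \qed

\begin{Thm}\label{kac}
Let $m,n\ge1$.
\begin{enumerate}
\item For every dominant $\la$, the nonzero vectors $bv_\la$ with
$b\in\bB$ form a basis of $K(\la)$, and the dual basis of
$K(\la)^*\subset\OO$ is a part of $\bB^*$. The same holds for $\bC$.
\item There are bar invariant bases $\bB^-$ and $\bC^-$ of $U^-$ such
that, for every dominant $\la$, their nonzero images in $K(\la)$ are
the bases in (1). The basis $\bC^-$ is a $\ZZ$-basis of $U^-_\ZZ$.
\item The basis $\bB^-$ contains Clark's canonical bases of the
subalgebras generated by $F_1,\dots,F_m$ and by
$F_m,\dots,F_{m+n-1}$.
\end{enumerate}
\end{Thm}

\pof (1) Let $T$ be the set of all $E_k$. If $\varphi\in\OO^{R_T}$ is
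supported on $\Ud1_\la$, then $R_U\varphi$ is a quotient of $K(\la)$.
So $\varphi$ factors through the map $\Ud1_\la\to K(\la)$.
Conversely, every functional which factors in this way lies in
$\OO^{R_T}$. Thus $\OO^{R_T}=\bigoplus_\la K(\la)^*$, and Theorem
\ref{invariant} shows that $\bB^*$ and $\bC^*$ are adapted to each
summand. Passing to annihilators gives (1).

(2) For any weight $\la$, the subspace $U^-1_\la=\La U_0^-1_\la$ is
bar stable and spanned by standard elements. The matrix of the bar
involution on it does not depend on $\la$. Lemma \ref{KL} therefore
gives a basis $\bC^-$ with $\bC^-1_\la\subset\bC$ for all $\la$.

In the same way, $V_A(\kappa)\otimes U_A^-1_\mu$ is a $\Psi$-stable
subspace of $M_A(\kappa,\emptyset)$ on which the matrix of $\Psi$ does
not depend on $\mu$, and similarly for $D$. This gives $\bB^-$ with
$\bB^-1_\la\subset\bB$. Since $U^-v_\la=K(\la)$, the assertion follows
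from (1).

(3) The subalgebra generated by $F_1,\dots,F_m$ is a sum of weight
spaces. The elements of $\bB^-$ lying in it are those for which
$\kappa$ is a single column, $b'$ is the highest weight vector, and
$u'=1$. They are bar invariant. Modulo $q$ times the $\Z[q]$-span of
the products $f_\sigma u$, they are congruent to these products, where
$\sigma$ lies in the first column and $u$ in the canonical basis of
$U_A^-$.

Replacing the $u$ by a PBW basis changes neither the lattice nor the
classes modulo $q$ \cite{Lu90}. It turns the products into the PBW
basis attached to the ordering $m,m-1,\dots,1$ of the simple roots.
These conditions characterize Clark's basis
\cite[Lemma 2.5 and Theorem B]{Cl}. The second subalgebra is treated
in the same way, with rows in place of columns and $q^{-1}$ in place
of $q$. \qed

\section{Existence of adapted bases}\label{limits}

We shall use two symmetries of $\Ud$. The first is the automorphism
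$\omega$ which sends $1_\la$ to $1_{-\la}$ and exchanges $E_k$ with
$F_k$, except that $\omega(F_m)=-E_m$. The second is the isomorphism
onto the algebra for $\gl_{n|m}$ which reverses and negates weights
and sends $E_k$, $F_k$ to $E_{m+n-k}$, $F_{m+n-k}$, except that
$F_m\mapsto-F_n$. Both carry $\OO$ and its invariant subalgebras to
objects of the same kind.

\begin{Lem}\label{lines}
Suppose that in some weight space of a simple Kac module $K$, the
vectors killed by $S_1$, by $S_2$ and by $S_3$ form three distinct
coplanar lines. Then no basis of $\OO$ is adapted to all three spaces
$W_i={}^{L_{S_i}}\OO$.
\end{Lem}

\pof Fix $0\neq\psi\in K^*$, and embed $K$ in $(\OO,L)$ by sending $v$
to the functional $u\mapsto\psi(u^\sharp v)$. Let $x$ span the first
line, so that $x\in W_1\cap(W_2+W_3)$. An adapted basis would give
$x=y+z$ with $y\in W_1\cap W_2$ and $z\in W_1\cap W_3$.

By Lemma \ref{inj}, the finite dimensional module generated by $K$,
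$y$ and $z$ retracts onto $K$. Apply this retraction and then project
to the given weight space. Each of $y$ and $z$ goes to the
intersection of two distinct lines. Hence $x=0$, a contradiction.
\qed

\begin{Thm}\label{class}
For $\Gamma\subset\Sigma$ the following are equivalent.
\begin{enumerate}
\item Some basis of $\OO$ is adapted to ${}^{L_S}\OO$ for every
$S\subset\Gamma$.
\item There is such a basis which consists of $\dagger$-invariant
biweight vectors and is stable under $Ber_q^{\pm1}$.
\item $\Gamma$ meets at most two of the four sets \eqref{four}, where
a set is taken to be empty if its generators do not exist.
\end{enumerate}
If these conditions hold and $\Gamma$ does not contain both $E_m$ and
$F_m$, then the basis in (2) can be chosen adapted to
${}^{L_S}\OO^{R_T}$ for all $S,T\subset\Gamma$.
\end{Thm}

\pof \emph{(1) implies (3).} By Lemma \ref{lines}, it suffices to show
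that any three generators taken from distinct sets in \eqref{four}
have three distinct lines as kernels in a two dimensional weight space
of some simple Kac module. Write $E_\pm=E_{m\pm1}$,
$F_\pm=F_{m\pm1}$, $v=v_\la$ and $c=\langle h_m,\la\rangle$. We take
$c$ large.

Suppose first that two of the generators are even, so that
$m,n\geq2$. Let $\langle h_k,\la\rangle=0$ for all $k\ne m$. The
weight space of weight $\la-\alpha_{m-1}-2\alpha_m-\alpha_{m+1}$ has
the basis $f_{11}f_{22}v$, $f_{21}f_{12}v$. Another basis is
\begin{equation}\label{y}
\begin{aligned}
y_1&=F_+F_mF_-F_mv=(q^{-1}f_{11}f_{22}-f_{21}f_{12})v,\\
y_2&=F_-F_mF_+F_mv=(q\,f_{11}f_{22}+f_{21}f_{12})v.
\end{aligned}
\end{equation}
By Lemma \ref{move}, the operators $E_\pm$ and $F_\pm$ are nonzero on
this space. Also $E_-$ and $F_-$ kill $f_{11}f_{21}v=F_mF_-F_mv$, and
hence kill $y_1$. Likewise $E_+$ and $F_+$ kill $y_2$. Since
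$F_\pm v=0$, we have
\[
E_my_1=[c+1]f_{22}v,\qquad E_my_2=[c-1]f_{22}v.
\]
The kernels are therefore spanned by the following vectors:
\[
\begin{array}{c|c|c|c}
E_-,\ F_-&E_+,\ F_+&F_m&E_m\\ \hline
y_1&y_2&y_1+y_2&[c-1]y_1-[c+1]y_2
\end{array}
\]
These four lines are distinct.

Otherwise the three generators are $E_m$, $F_m$ and one of $E_\pm$,
$F_\pm$, for one choice of sign. Let $\langle h_{m\pm1},\la\rangle=1$.
The weight space of weight $\la-\alpha_m-\alpha_{m\pm1}$ has the basis
$z_1=F_\pm F_mv$, $z_2=F_mF_\pm v$, and
\[
E_\pm z_1=[2]F_mv,\quad E_\pm z_2=F_mv,\quad
E_mz_1=[c]F_\pm v,\quad E_mz_2=[c\mp1]F_\pm v.
\]
On this space $h_{m\pm1}$ is zero, so $E_\pm$ and $F_\pm$ have the
same kernel, spanned by $z_1-[2]z_2$. The kernel of $F_m$ is spanned
by $z_2$, and that of $E_m$ by $[c\mp1]z_1-[c]z_2$. These three lines
are distinct, because $[c\mp1]\ne0$ and
$[2][c\mp1]-[c]=[c\mp2]\ne0$.

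\emph{(3) implies (1).} If $\Gamma$ contains neither odd generator,
use $\bB^*$.

Suppose that $\Gamma$ contains exactly one odd generator. By the two
symmetries we may assume that it avoids $F_m$, $E_{m+1}$ and
$F_{m+1}$. Each $\Ud_0/I_s$ is a direct sum of bimodules
$V(\mu)\boxtimes V(\mu)$. So \eqref{tri} and the proof of Theorem
\ref{basis} give
\[
\OO=\bigoplus_\mu\bigl(K(\mu)\boxtimes K(\mu)\bigr)^*.
\]
For $X\ne F_m$, the kernel of $L_X$ is the direct sum of the
annihilators of the spaces $X^\sharp K(\mu)\boxtimes K(\mu)$. The
kernel of $R_X$ is described in the same way by the second factor. It
therefore suffices to find a basis of $K(\mu)$ adapted to
$X^\sharp K(\mu)$ for all $X\in\Gamma$. This will also give the
two-sided statement.

Let $U'=U_{q^{-1}}(\gl_1\oplus\gl_{n-1})\subset U_D$. As a module over
$U_A\otimes U'$,
\[
K(\mu)=\La^{(1)}\otimes N,\qquad
N=\La^{(2)}\cdots\La^{(n)}\otimes V(\mu).
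\]
The Chevalley generators of $U'$ kill $\La^{(1)}$, and the
corresponding $t_k$ act trivially on it. Decompose $N$ into simple
modules $V\boxtimes V'$, with canonical bases $b\boxtimes b'$. By
(B1), the basis $(f_\sigma\dia b)\boxtimes b'$ is adapted to
$X^\sharp K(\mu)$ for every even $X\in\Gamma$. It is also adapted to
$F_mK(\mu)=f_{11}\La^{(1)}\otimes N$ by (B2), since the condition
$(1,1)\in\sigma$ is preserved on passing to a higher weight.

Finally suppose that $E_m,F_m\in\Gamma$. Let $H$ be generated by the
torus and by the $E_k$, $F_k$ with $|k-m|\ge2$. Then $H$ contains all
even elements of $\Gamma$. It acts semisimply on $\OO$ by $L$, and
preserves $W_1=\ker L_{E_m}$ and $W_2=\ker L_{F_m}$. Choose
$H$-stable decompositions $W_i=(W_1\cap W_2)\oplus W_i'$ and
$\OO=(W_1+W_2)\oplus W'$. Decompose $W_1\cap W_2$, $W_1'$, $W_2'$ and
$W'$ into simple modules, and take the dual canonical basis of each.
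By (B1), the union of these bases satisfies (1).

\emph{(1) implies (2).} A finite family of subspaces has an adapted
basis if and only if it generates a distributive lattice
\cite[Chapter 1, Proposition 7.1]{PP}. The kernels in question are
$\dagger$-stable and graded by biweights. Their components in a
biweight space therefore generate a distributive lattice of
$\dagger$-stable subspaces.

By Galois descent, taking $\dagger$-fixed points identifies this with
a lattice of subspaces over $\mathbb Q(q+q^{-1})$. So each biweight
space has an adapted basis of $\dagger$-invariant vectors. Choose one
for a single biweight in each orbit of $\Z(\delta,\delta)$, and
multiply by the powers of $Ber_q$. This operation commutes with
$\dagger$ and with all $L_X$ and $R_X$, so it gives the required
basis. The same argument applies to the two-sided family. Clearly (2)
implies (1). \qed

\medskip

Theorem \ref{class} concerns all subsets of a given set. We now show
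that the condition on an individual set in Theorem \ref{invariant} is
also optimal for raising operators.

\begin{Thm}\label{sharp}
Let $S\subset\{E_1,\dots,E_{m+n-1}\}$. If $S$ is not $\bB$-admissible,
then no basis of $\OO$ is adapted both to ${}^{L_S}\OO$ and to
${}^{L_T}\OO$ for all sets $T$ of even generators. In particular,
${}^{L_S}\OO$ is spanned by a part of $\bB^*$ if and only if $S$ is
$\bB$-admissible.
\end{Thm}

\pof After applying $\omega$, we may suppose that $S$ consists of
$F_k$'s and that there are $1\le a<m$ and $1\le b<n$ with
\[
F_k\in S\ \text{ for }m-a<k<m+b,\qquad F_{m-a},\,F_{m+b}\notin S.
\]
Put $S_0=\{F_k\mid m-a<k<m+b,\ k\ne m\}$. Take a simple Kac module
with $\langle h_k,\la\rangle=0$ for $k\ne m$, and identify it with
$\La$. Call the boxes outside $\sigma$ the \emph{holes} of $f_\sigma$.

Let $Y$ be the weight space in which the rows have
$(1^a,b,0,\dots,0)$ holes and the columns have $(1^b,a,0,\dots,0)$
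holes. It has a basis of monomials $g$ and $g_{ij}$, for $i\le a$ and
$j\le b$. The holes of $g$ are all the $(i,b+1)$ with $i\le a$ and all
the $(a+1,j)$ with $j\le b$. To get $g_{ij}$, replace the two holes
$(i,b+1)$, $(a+1,j)$ by $(i,j)$, $(a+1,b+1)$. Let $W\subset Y$ be the
subspace killed by $S_0$. It consists of the invariants of
$\mathfrak{sl}_a\oplus\mathfrak{sl}_b$ in $Y$.

The monomials whose holes lie in the first $a+1$ rows and the first
$b+1$ columns span a module for $\gl_{a+1}\oplus\gl_{b+1}$. By the
dual Cauchy identity, its constituents are indexed by the partitions
$\kappa$ in an $(a+1)\times(b+1)$ rectangle, which now count holes. By
the branching rule, only $\kappa=(b,1^a)$ and $\kappa=(b+1,1^{a-1})$
contribute to $W$, and each contributes a line. So $\dim W=2$.

The first line has the highest $\gl_{a+1}$-weight of its constituent,
and is killed by $E_{m-a}$. The second has the highest
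$\gl_{b+1}$-weight of its constituent, and is killed by $E_{m+b}$. By
Lemma \ref{move}, $g\in W$, and neither $E_{m-a}$ nor $E_{m+b}$ kills
$g$. Hence these two lines are exactly the subspaces of $Y$ killed by
$S_0\cup\{E_{m-a}\}$ and by $S_0\cup\{E_{m+b}\}$, and neither contains
$g$.

Now let $w=c_0g+\sum c_{ij}g_{ij}\in W$. By Lemma \ref{move}, the
equations $Xw=0$ for $X\in S_0$ say that neighbouring coefficients
$c_{ij}$ are nonzero multiples of each other. Moreover $F_mw=0$ if and
only if $c_{11}=0$. The remaining elements of $S$ kill $Y$, since they
would move a box into a full row or column. So the subspace of $Y$
killed by $S$ is the line through $g$. We have found three distinct
lines in $W$, and Lemma \ref{lines} applies. \qed

\medskip

We close with the case of $GL_{2|2}$, which also explains why two
bases are needed. In weight $-(\alpha_1+2\alpha_2+\alpha_3)$ the basis
$\bB^-$ consists of
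\[
F_3F_2F_1F_2,\qquad F_2F_1F_2F_3,\qquad
F_1F_2F_3F_2,\qquad F_2F_3F_2F_1.
\]
The first two come from $f_\kappa=F_2F_1F_2$, and the last two from
$f_\kappa=F_2F_3F_2$. By the quartic relation, the monomial
$F_2F_1F_3F_2$ is their sum divided by $[2]$. So $\bB^-$ is not a
$\ZZ$-basis of $U_\ZZ^-$.

\begin{Rem}{\rm
Such denominators cannot be avoided when $m,n\ge2$. Suppose that a
$\ZZ$-basis of $\OO_\ZZ$ consists of biweight vectors and is adapted
to $K(0)^*$, $\ker L_{E_{m-1}}$ and $\ker L_{E_{m+1}}$. By duality,
the lattice $\ZZ f_{11}f_{22}v_0\oplus\ZZ f_{21}f_{12}v_0\subset K(0)$
is then the direct sum of its intersections with $F_{m+1}K(0)$ and
$F_{m-1}K(0)$. These intersections are $\ZZ y_1$ and $\ZZ y_2$, with
$y_1$ and $y_2$ as in \eqref{y}. But the determinant of $y_1,y_2$ is
$[2]$, which is not a unit of $\ZZ$.}
\end{Rem}

\begin{Rem}{\rm
Our two-sided results assume that $S\cup T$ contains at most one of
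the two odd generators. We have not classified two-sided families
without this assumption. We also do not claim that $\bB^*$ or $\bC^*$
coincides element by element with a basis of \cite{ZZ}.}
\end{Rem}

\end{document}
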